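\documentclass{article}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Hist}{\mathcal{H}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Sublogarithmic Approximation for Stochastic Set Cover\\ with Small States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In stochastic set cover, evaluating an item reveals a random subset, called its \textit{state}, of a ground set of $n$ elements. Only the marginal probabilities of coverage are given. The adaptive greedy algorithm has approximation ratio $H(n)$. Parthasarathy asked whether this improves to $H(d)$ when states have at most $d$ elements, as it does for deterministic set cover. It does not: the ratio of greedy is $(1-o(1))\ln n$ already for $d=1$.

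We give a different polynomial-time algorithm whose ratio is $O(d\log(d\log n)\log\log n)$, with either perfect or imperfect coverage. For states of bounded size this is $O((\log\log n)^2)$, an exponential improvement over $H(n)$. If each item covers elements independently, the same algorithm has ratio $O(\log(d\log n)\log\log n)$, which recovers the deterministic bound up to doubly logarithmic factors. Without that independence, a polynomial dependence on $d$ is necessary: every algorithm that is given only the marginals has ratio $\Omega(\sqrt d/\log d)$, whatever its running time.
\end{abstract}

\section{Introduction}
An instance of stochastic set cover consists of a ground set $\B$ with $n$ elements and a collection $\A$ of \textit{items}. Item $F$ has a cost $C(F)\ge0$ and a random \textit{state} $V(F)\subseteq\B$ with distribution $p_F$. States of different items are independent. Paying $C(F)$ \textit{evaluates} $F$, which reveals $V(F)$ and covers its elements. An item can be evaluated only once. As in \cite{par}, an algorithm receives the costs and the marginals $q_F(e)=\Pr[e\in V(F)]$, but not the $p_F$.

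Call an element $e$ \textit{open} if it is uncovered and $q_F(e)>0$ for some unevaluated item $F$. A policy chooses items one at a time, using the states seen so far, and must continue until no element is open. Equivalently, with probability $1$ the evaluated items must cover everything that the whole collection covers. The instance has \textit{perfect coverage} if the whole collection always covers $\B$, and \textit{imperfect coverage} otherwise. Our upper bounds hold in both cases, and our lower bounds hold already for perfect coverage. We write \texttt{optimal} for a deterministic policy of minimum expected cost, which may depend on the $p_F$, and $\OPT$ for that cost.

We consider two ways in which states can be small. In both, $d\ge1$.
\begin{itemize}
\item An instance is \textit{$d$-bounded} if $|V(F)|\le d$ with probability $1$ for every $F$. The elements within a state may be correlated arbitrarily.
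\item An instance has \textit{independent coverage with mean size $d$} if, for every $F$, the events $\{e\in V(F)\}$ are mutually independent and $\sum_e q_F(e)\le d$.
\end{itemize}
Each class contains deterministic set cover with sets of size at most $d$.

\subsection{Related Work}
For deterministic set cover, the greedy algorithm has ratio $H(d)$, the $d$th harmonic number \cite{chv}. Wolsey \cite{wol} extended this bound to submodular cover. The bound is optimal up to lower-order terms unless $\mathrm P=\mathrm{NP}$ \cite{ds,tre}.

Stochastic set cover was studied by Goemans and Vondr\'ak \cite{gv} and by Golovin and Krause \cite{gk}. Its adaptive \texttt{Greedy} algorithm repeatedly evaluates an item of least cost per expected newly covered element. For perfect coverage, an $O(\log n)$ ratio follows from Im, Nagarajan and van der Zwaan \cite{inz}. Parthasarathy \cite{par} obtained the ratio $H(n)$, and Hellerstein, Kletenik and Parthasarathy \cite{hkp} proved the corresponding bound for stochastic submodular cover. For imperfect coverage, \cite{par} gives the ratio $H(|\mathcal E|)$, where $\mathcal E$ is the set of pairs $(F,e)$ with $q_F(e)>0$. Related work treats limited adaptivity \cite{aak,ggn} and correlated items \cite{acn}.

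The open problem of \cite{par} is whether \texttt{Greedy} has ratio $H(d)$ on $d$-bounded instances. The same question is posed for submodular utilities in \cite{hkp}. The known bounds of this type carry an extra parameter: the number of possible states of an item \cite{dhk}, or the smallest nonzero expected gain \cite{hk}. Either bound can be $\Omega(\log n)$ when $d=1$. To our knowledge, no algorithm with ratio $o(\log n)$ was known even for $d=1$.

We answer the question negatively (Theorem \ref{thm:greedy}) and show what can be achieved instead. Our algorithm, \texttt{Doubling}, has ratio
\begin{align*}
&O\big(d\log(d\log n)\log\log n\big) &&\text{on $d$-bounded instances (Theorem \ref{thm:bounded}),}\\
&O\big(\log(d\log n)\log\log n\big) &&\text{for independent coverage with mean size $d$ (Theorem \ref{thm:indep}).}
\end{align*}
Neither bound depends on the number of items, their costs, or their probabilities. Theorem \ref{thm:lower} shows that the factor $d$ in the first bound cannot be replaced by $d^{c}$ for any $c<1/2$. So, up to doubly logarithmic factors, the best ratio obtainable from the marginals is logarithmic in $d$ under independent coverage and polynomial in $d$ under arbitrary correlation.

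The algorithm samples items from a covering LP whose right-hand side doubles from one round to the next. This idea, and the exponential thresholds of Section \ref{sec:indep}, come from the $O(\log\log n)$-approximation of Crutchfield et al.\ \cite{cdfks} for scheduling under uncertainty. In their problem machines can be reused and failures are independent. Here items are used up and coverage is correlated. We handle the first difficulty with multiplicative updates in the style of online covering \cite{aaabn,bn}. We handle the second with our main new tool, Claims \ref{claim:multi} and \ref{claim:clocks}: the elements that survive heavy sampling are so sparse and random that they can be covered many times over at about the optimal cost. Our comparison with \texttt{optimal} at geometrically increasing budgets follows \cite{inz}. The cost of knowing only marginals has been studied for other stochastic problems in \cite{adsy}.

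\section{Stochastic Set Cover with Small States: \texttt{Doubling} Algorithm}
\label{sec:alg}
Items of cost zero are evaluated first. This does not increase the expected optimum of what remains, so we assume that all costs are positive and that some element is open. Let
\[
\epsilon=10^{-3},\qquad \ell=\lceil\ln(n/\epsilon)\rceil\ge7,\qquad \delta=1/\ell,\qquad K=\lceil\log_2(2\ell)\rceil=O(\log\log n).
\]
For a vector $u$ indexed by items, write $C\cdot u=\sum_F C(F)u_F$. Write $x_+=\max(x,0)$.

\paragraph{Clean-up.} While some open element $e$ has $\prod_F(1-q_F(e))>1/2$, where $F$ ranges over the unevaluated items, evaluate an unevaluated item with $q_F(e)>0$. This rule is run at the start and after every step. It never applies under perfect coverage.

\paragraph{Epochs.} \texttt{Doubling} runs epochs with budgets $\beta_i=2^i\min_F C(F)$, $i=0,1,\dots$, until no element is open. Once $\beta_i\ge\sum_FC(F)$, it simply evaluates all remaining items.

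An epoch with budget $\beta$ keeps an \textit{intensity} $z_F$ for each item, initially $0$, and a level $j$, initially $1$. It proceeds in steps $t=1,2,\dots$ as long as $j\le K$ and some element is open. At the start of step $t$, let $\A_t$ be the unevaluated items, $\B_t$ the open elements, and $\Hist_t$ the history. We call $(\A_t,\B_t)$ the \textit{residual system} and define
\[
Q_t(u,e)=\sum_{F\in\A_t}u_F\,q_F(e),\qquad Z_t(e)=Q_t(z,e),
\]
where $z$ is the intensity vector at the start of step $t$. The step solves the linear program
\begin{equation}
\min\big\{C\cdot x \;:\; Q_t(x,e)\ge2^j\ \ \forall e\in\B_t,\quad x\in[0,\delta]^{\A_t}\big\}\label{eq:lp}
\end{equation}
and chooses a vector $\Delta=\Delta^t\in[0,1]^{\A_t}$ in one of two ways.
\begin{itemize}
\item \textit{Level step.} If (\ref{eq:lp}) has a solution $x$ of cost at most $\beta$, put $\Delta=x$ and increase $j$ by one.
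\item \textit{Growth step.} Otherwise LP duality provides $y\in\mathbb R_{\ge0}^{\B_t}$ such that
\begin{equation}
2^j\sum_e y_e-\delta\sum_{F\in\A_t}C(F)\gamma_F\ \ge\ \beta,\qquad\text{where }\gamma_F=\Big(\frac{\sum_e y_eq_F(e)}{C(F)}-1\Big)_+ .\label{eq:dual}
\end{equation}
If $\gamma=0$, abort the epoch. Otherwise put $s=1/(2\max_F\gamma_F)$ and $\Delta_F=s\gamma_F(z_F+\delta)$.
\end{itemize}
If $C\cdot(z+\Delta)>4K\beta$, abort the epoch. Otherwise \textit{apply} $\Delta$ as follows. Select each $F\in\A_t$ independently with probability $1-\exp(-\Delta_F)$ and evaluate the selected items. Add $\Delta$ to $z$, evaluate every remaining item with $z_F\ge1$, and run the clean-up rule.

Thus $z_F<1$ for every $F\in\A_t$, and the intensity of an evaluated item stays fixed. The algorithm does not need to know $d$.

\subsection{Analysis of the \texttt{Doubling} Algorithm}
Except in Claim \ref{claim:ratio}, we fix an epoch and condition on the history before it. Given $\Hist_t$, the states of the items in $\A_t$ are independent and have their original distributions. We often use the maximal inequality: a nonnegative supermartingale with initial mean $\mu$ ever reaches $a$ with probability at most $\mu/a$.

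The \textit{exposure} of $e$ during a run on $(\A_1,\B_1)$ is the sum of $q_F(e)$ over the items evaluated so far in that run.

\begin{fact}\label{fact:survive}
(a) Under any policy, with probability at least $1-\epsilon$ no element is ever uncovered while its exposure exceeds $\ell$.

(b) Given $\Hist_t$, the probability that $e$ is uncovered after some applied step $t'\ge t$ with $\sum_{r=t}^{t'}Q_r(\Delta^r,e)\ge a$ is at most $\exp(-a/2)$.
\end{fact}
\begin{proof}
The indicator that $e$ is uncovered, multiplied by $\exp(\text{exposure})$, is a supermartingale because $(1-q)\exp(q)\le1$. Part (a) follows by a union bound, as $n\exp(-\ell)\le\epsilon$. For (b), use $1-\exp(-x)\ge x/2$ on $[0,1]$. It shows that $e$ survives step $r$ with probability at most $\exp(-Q_r(\Delta^r,e)/2)$, so the same indicator multiplied by $\exp(\frac12\sum_rQ_r(\Delta^r,e))$ is a supermartingale.
\end{proof}

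\begin{claim}\label{claim:charge}
For each item $F$, the sum of $s\gamma_F$ over the growth steps in which $F$ is unevaluated is at most $2K$. This includes a last step that is computed but not applied. \texttt{Doubling} runs in polynomial time.
\end{claim}
\begin{proof}
A growth step multiplies $z_F+\delta$ by $1+s\gamma_F\le3/2$. This quantity starts at $\delta$, never decreases, and stays below $\frac32(1+\delta)\le2+\delta$. Hence $\sum\ln(1+s\gamma_F)\le\ln(1+2\ell)\le K$, and $s\gamma_F\le2\ln(1+s\gamma_F)$ gives the bound. Each growth step has $s\gamma_F=1/2$ for some $F$, so an epoch has $O(K|\A|)$ steps. The number of epochs is polynomial in the input length.
\end{proof}

Consider a random vector $w\ge0$, indexed by items and defined jointly with the run of the epoch. It is used only in the analysis and may depend on information that the algorithm never sees. Write $\bar w^t=\E[w\mid\Hist_t]$. We call $w$ a \textit{certificate} if $\E[C\cdot w]\le\beta/400$ and, with probability at least $0.9$,
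\begin{equation}
Q_t(\bar w^t,e)\ \ge\ 1+Z_t(e)\qquad\text{for all steps $t$ and all } e\in\B_t.\label{eq:cert}
\end{equation}
Replacing $w$ by its conditional expectation given the whole run changes neither condition. We may therefore add vectors that were constructed on different extensions of the probability space.

\begin{claim}\label{claim:epoch}
If a certificate exists, then with probability at least $3/4$ no element is open at the end of the epoch.
\end{claim}
\begin{proof}
Call step $t$ \textit{good} if three conditions hold: the inequalities (\ref{eq:cert}) hold at $t$, $C\cdot\bar w^t\le\beta/4$, and every open element has exposure at most $\ell$. Goodness is determined by $\Hist_t$. By the maximal inequality and Fact \ref{fact:survive}(a), all steps are good with probability at least $1-0.1-0.01-\epsilon$.

At a good step with level $j$, every open element satisfies
\begin{equation}
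2^j\le2(1+Z_t(e)).\label{eq:level}
\end{equation}
This is clear for $j=1$. For $j>1$, the last level step added to $z$ a vector $x\le\delta$ with $\sum_Fx_Fq_F(e)\ge2^{j-1}$. The items evaluated since then account for at most $\delta\ell=1$ of this sum, which proves (\ref{eq:level}).

Now consider a good growth step and let $Y=\sum_ey_e(1+Z_t(e))$. By (\ref{eq:dual}) and (\ref{eq:level}), we have $Y\ge\beta/2$ and $\delta\sum_FC(F)\gamma_F\le2Y$. Also $\sum_Fz_FC(F)\gamma_F\le\sum_ey_eZ_t(e)\le Y$. On the other hand, (\ref{eq:cert}) gives
\[
\sum_{F\in\A_t}\bar w^t_FC(F)\gamma_F\ \ge\ \sum_ey_eQ_t(\bar w^t,e)-C\cdot\bar w^t\ \ge\ Y-\beta/4\ \ge\ Y/2 .
\]
Therefore $\gamma\ne0$, and
\[
C\cdot\Delta\ \le\ 3sY\ \le\ 6\sum_{F\in\A_t}\bar w_F^t\,C(F)\,s\gamma_F .
\]
Since $s$ and $\gamma$ are determined by $\Hist_t$, we can replace $\bar w^t$ by $w$ when taking expectations. By Claim \ref{claim:charge}, the sum of $C\cdot\Delta$ over good growth steps has expectation at most $12K\,\E[C\cdot w]\le0.03K\beta$. It exceeds $3K\beta$ with probability at most $0.01$. Level steps contribute at most $K\beta$ in total. So the epoch is aborted with probability at most $0.12+\epsilon$.

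Finally, the level step with $j=K$ has $Q_t(\Delta,e)\ge2\ell$ for every open $e$. By Fact \ref{fact:survive}(b), it leaves an open element with probability at most $\epsilon$.
\end{proof}

Call the residual system $(\A_1,\B_1)$ \textit{$T$-solvable} if there is a deterministic policy $\pi$ for it that always spends at most $T$ and that, with probability at least $1-\epsilon$, \textit{finishes}, meaning that it leaves no open element.

\begin{claim}\label{claim:ratio}
Let $\kappa\ge1$. Suppose that every epoch with budget $\beta$ that starts from a $(\beta/\kappa)$-solvable residual system has a certificate. Then \texttt{Doubling} has expected cost $O(\kappa K)\cdot\OPT$.
\end{claim}
\begin{proof}
Run \texttt{optimal} on the same states, and let $c^*$ be its random cost. Suppose that clean-up evaluates $F$ on behalf of $e$. Given the history, with probability above $1/2$ the element $e$ lies in no state at all, and then \texttt{optimal} must evaluate $F$ too. So clean-up costs at most $2\,\OPT$ in expectation over the whole run.

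Apart from clean-up, an epoch has conditional expected cost at most $8K\beta_i$. Indeed, the selected items and the items with $z_F\ge1$ each cost at most $\E[C\cdot z]\le4K\beta_i$ in expectation, where $z$ is the final intensity vector.

Let $a_i$ be the probability that epoch $i$ starts. If $\Pr[c^*>\beta_i/\kappa\mid\text{history}]\le\epsilon$ at that time, the residual system is $(\beta_i/\kappa)$-solvable: follow \texttt{optimal}, use the recorded states of evaluated items, and stop before the budget is exceeded. Claim \ref{claim:epoch} and Markov's inequality give
\[
a_{i+1}\le a_i/4+\Pr[\kappa c^*>\beta_i]/\epsilon .
\]
Multiply by $\beta_{i+1}$ and sum over the finitely many epochs. Since $\sum_i\beta_i\one[\beta_i<x]\le2x$, we obtain $\sum_i\beta_ia_i\le2\beta_0+8\kappa\,\OPT/\epsilon$. As $\beta_0\le\OPT$, the claim follows.
\end{proof}

It remains to construct certificates. From now on the residual system is $T$-solvable by a policy $\pi$, and we identify each state with its intersection with $\B_1$. The constant term of (\ref{eq:cert}) is supplied by $\pi$ itself.

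\begin{claim}\label{claim:base}
There is a random vector $v\ge0$ with $\E[C\cdot v]\le4T$ such that, with probability at least $1-4\epsilon$, we have $Q_t(\bar v^t,e)\ge1$ for all $t$ and all $e\in\B_t$.
\end{claim}
\begin{proof}
Run $\pi$ on the true states. Let $O$ be the set it evaluates, and put $v=4\cdot\one_O$. With probability at least $1-4\epsilon$, we have $\Pr[\pi\text{ does not finish}\mid\Hist_t]\le1/4$ for all $t$. Fix such a history and $e\in\B_t$. Because of clean-up, $e$ lies in the state of an item of $\A_t$ with conditional probability at least $1/2$. If $\pi$ also finishes, then $O\cap\A_t$ contains such an item. The event $\{F\in O\}$ depends only on states other than $V(F)$, so
\[
Q_t(\bar v^t,e)=4\sum_{F\in\A_t}\Pr[F\in O,\ e\in V(F)\mid\Hist_t]\ \ge\ 4\big(\tfrac12-\tfrac14\big).\qedhere
\]
\end{proof}

\section{Stochastic Set Cover with Bounded States}
Let the instance be $d$-bounded, with $d$ an integer, and put
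\[
\theta=1/(8d\ell),\qquad\lambda=\ln(1/\theta)\ge4 .
\]
We first show that sparse random demands for repeated coverage can be met at cost $O(T)$. We then use the algorithm's own randomness to generate such demands, in a way that makes the demand of $e$ large when $Z_t(e)$ is large.

A \textit{weighted policy} is told a demand vector $N\in\mathbb Z_{\ge0}^{\B_1}$ and evaluates items adaptively and deterministically. Before seeing the state of $F$, it declares an integer weight $w_F\ge1$ and pays $w_FC(F)$. Unevaluated items have weight $0$. In particular, $w_F$ is a function of $N$ and of the states other than $V(F)$. Element $e$ is \textit{satisfied} if
\[
\sum_Fw_F\one[e\in V(F)]\ge N_e,\qquad\text{or}\qquad w_F\ge1\text{ for every available item $F$ with }q_F(e)>0 .
\]

\begin{claim}\label{claim:multi}
Let the $N_e$ be independent of each other and of the states, with $\Pr[N_e\ge k]=\theta^k$ for all $k\ge0$. There is a weighted policy on $\A_1$ with $\E[C\cdot w]\le4T$ that satisfies all elements with probability at least $1-4\epsilon$.
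\end{claim}
\begin{proof}
Let $M=T/\epsilon$. For $U\subseteq\A_1$, let $f(N,U)$ be the minimum, over weighted policies with available items $U$, of
\[
\E[C\cdot w]+M\Pr[\text{some element is unsatisfied}].
\]
Then $0\le f\le M$, the function $f$ is nondecreasing in $N$, and for $F\in U$ and every integer $k\ge1$,
\begin{equation}
f(N,U)\le kC(F)+\E f\big((N-k\one_{V(F)})_+,\,U\setminus\{F\}\big).\label{eq:rec}
\end{equation}
It suffices to prove $\E f(N,\A_1)\le4T$.

\textit{The potential.} Modify $\pi$ so that it stops as soon as an uncovered element has exposure above $\ell$. By Fact \ref{fact:survive}(a), it now fails to finish with probability at most $2\epsilon$. At a node of its decision tree, let $U$ be the unevaluated items, and define
\[
p(e)=\begin{cases}\theta\exp(8\theta\cdot\text{exposure of }e)&\text{if $e$ is uncovered,}\\0&\text{otherwise.}\end{cases}
\]
Let $X$ contain each $e$ independently with probability $p(e)$. Let the $G_e\ge1$ be independent, with $\Pr[G_e>k]=\theta^k$. Write $G_X$ for the vector equal to $G_e$ on $X$ and $0$ elsewhere. The potential of the node is $\Phi=\E f(G_X,U)$.

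At the root, $\Phi=\E f(N,\A_1)$. At a leaf, $\Phi\le M$, and $\Phi=0$ if $\pi$ has finished. We will show that at a node where $\pi$ evaluates $F$,
\begin{equation}
\Phi\le2C(F)+\E[\Phi_{\rm child}].\label{eq:step}
\end{equation}
Summing over the tree then gives $\Phi_{\rm root}\le2T+2\epsilon M=4T$.

\textit{One move of the weighted policy.} Fix such a node, and write $V=V(F)$ and $q=q_F$. Here $p(e)\le3\theta\le1/(16d)$ for all $e$. Call a set $W$ \textit{light} if $\sum_{e\in W}q(e)\le1/2$. Define the nondecreasing set function $g(W)=\E f(G_W,U\setminus\{F\})$.

Apply (\ref{eq:rec}) with $k=1$ if $X$ is light, and with $k=\max_eG_e$ otherwise. Since $\sum_eq(e)\le d$, the second case has probability at most $6d\theta<1/\ell$. Also $G$ is independent of $X$, and $\E\max_eG_e\le\sum_{i\ge0}\min(1,n\theta^i)\le\ell$. Hence $\E k\le2$.

In the second case the remaining demand is supported on $X\setminus V$. In the first case it is supported on $(X\setminus V)\cup D$, where $D=\{e\in X\cap V:G_e\ge2\}$. By memorylessness, the remaining positive demands are again distributed as independent copies of $G_e$. Therefore
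\begin{equation}
\Phi\le2C(F)+\E g(X\setminus V)+\mathit{loss},\qquad
\mathit{loss}=\E\Big[\one[X\text{ light}]\big(g((X\setminus V)\cup D)-g(X\setminus V)\big)\Big].\label{eq:loss}
\end{equation}
Next let $Y$ contain each $e$ independently with probability $8\theta q(e)p(e)$. The set $X\cup Y$ contains $e$ with probability at most $p(e)\exp(8\theta q(e))$. By monotonicity of $g$,
\begin{equation}
\E[\Phi_{\rm child}]\ge\E g(X\setminus V)+\mathit{gain},\qquad
\mathit{gain}=\E\big[g((X\cup Y)\setminus V)-g(X\setminus V)\big].\label{eq:gain}
\end{equation}

\textit{The gain pays for the loss.} For $W\not\ni e$, write $\mu_e(W)=\Pr[X\setminus\{e\}=W]$, and let
\[
I=\sum_eq(e)p(e)\sum_{\substack{W\not\ni e\\W\cup\{e\}\text{ light}}}\mu_e(W)\big(g(W\cup\{e\})-g(W)\big).
\]
To bound the loss, add the elements of $D$ to $X\setminus V$ in a fixed order. Element $e$ is added to the set $W_e=(X\setminus V)\cup\{e'\in D:e'<e\}$. If $X$ is light, then so is $W_e\cup\{e\}\subseteq X$. Condition on a value of $V$ that contains $e$. Then $e\in D$ with probability $\theta p(e)$, independently of $W_e$. The set $W_e$ has independent coordinates, and its inclusion probabilities equal $p$ outside $V$ and are at most $p$ inside $V$. Hence
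\[
\Pr[W_e=W\mid V]\le\mu_e(W)\prod_{e'\in V}(1-p(e'))^{-1}\le2\mu_e(W).
\]
It follows that $\mathit{loss}\le2\theta I$.

The random variable that defines the gain is nonnegative. We keep only the disjoint events
\[
\{Y=\{e\},\ X=W,\ V\cap(W\cup\{e\})=\emptyset\},\qquad W\not\ni e,\quad W\cup\{e\}\text{ light}.
\]
On such an event the variable equals $g(W\cup\{e\})-g(W)$. The three conditions are independent, and their probabilities are at least $\frac{15}{16}\cdot8\theta q(e)p(e)$, $\frac{15}{16}\mu_e(W)$ and $\frac12$, respectively. So $\mathit{gain}\ge2\theta I\ge\mathit{loss}$. Together with (\ref{eq:loss}) and (\ref{eq:gain}), this proves (\ref{eq:step}).
\end{proof}

\begin{claim}\label{claim:clocks}
There is a random vector $w\ge0$ with $\E[C\cdot w]\le4T$ such that, with probability at least $1-16\epsilon$,
\[
Q_t(\bar w^t,e)\ge\frac{Z_t(e)}{8\exp(4)\,d\lambda}\qquad\text{for all $t$ and all $e\in\B_t$ with }Z_t(e)\ge10d\lambda .
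\]
\end{claim}
\begin{proof}
\textit{Clocks.} We implement the random selections in continuous time, with step $t$ occupying the interval $[t,t+1)$. Give each item $d$ slots. During an applied step $t$, each slot of each $F\in\A_t$ receives the points of an independent Poisson process of rate $\Delta^t_F/d$. Item $F$ is selected if any of its slots receives a point. This has the required probability $1-\exp(-\Delta^t_F)$.

Place the elements of $V(F)$ in distinct slots of $F$ by a fixed rule. Say that $e$ \textit{rings} when a slot holding $e$ receives a point. Interpolate the intensities linearly within steps, and put
\[
\Lambda_e(u)=\frac1d\sum_Fz_F(u)\,\one[e\in V(F)] .
\]
After the last applied step, let $\Lambda_e$ grow at rate $1$ and let $e$ ring according to its own Poisson process of rate $1$. Let $\sigma_e$ be the value of $\Lambda_e$ when $e$ first rings.

Condition on all the states. Then $e$ rings at the predictable rate $\Lambda_e'(u)$, and no two elements ring at the same time. So, for every nonnegative vector $a$, the process
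\[
\prod_e\exp\big(\min(\Lambda_e(u),a_e)\big)\cdot\one[\text{by time $u$, $e$ has not rung with }\Lambda_e\le a_e]
\]
is a bounded martingale. This gives $\Pr[\sigma_e>a_e\ \forall e\mid\text{states}]=\exp(-\sum_ea_e)$, a case of Meyer's time-change theorem \cite{mey}. Thus the $\sigma_e$ are independent $\mathrm{Exp}(1)$ variables, and they are independent of the states. The same argument applies from any time $t$. Given the states and the points before $t$, the differences $\sigma_e-\Lambda_e(t)$ of the elements that have not rung are independent $\mathrm{Exp}(1)$ variables.

\textit{Demands.} Let $\tilde\sigma_e=\sigma_e+\xi_e$, where the $\xi_e$ are independent of each other and of everything else, with density $\exp(-2|x|)$. The function $S(x)=\Pr[\tilde\sigma_e>x]$ is continuous. Since $\E\exp(\xi_e)=4/3$, it satisfies $S(x)\le\exp(1-x)$. Define $N_e=\max\{k\ge0:S(\tilde\sigma_e)\le\theta^k\}$. As $S(\tilde\sigma_e)$ is uniform on $(0,1)$, the vector $N$ meets the hypotheses of Claim \ref{claim:multi}. Moreover,
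\begin{equation}
N_e\ge(\tilde\sigma_e-1)/\lambda-1.\label{eq:demand}
\end{equation}
Let $w$ be the weights that the policy of Claim \ref{claim:multi} produces for $N$ on the true states. Then $\E[C\cdot w]\le4T$.

\textit{The demands reveal little about any one state.} Although $N$ is independent of the states, it need not be so given $\Hist_t$. We show that
\begin{equation}
\E\big[w_F\one[e\in V(F)]\mid\Hist_t\big]\le\exp(4)\,q_F(e)\,\bar w^t_F\qquad\text{for }F\in\A_t.\label{eq:leak}
\end{equation}
Let $\Hist_t^+$ consist of $\Hist_t$ and all Poisson points before time $t$. Given $\Hist_t^+$, the states of $\A_t$ are still independent with their original distributions. All those points belong to evaluated items, so $\Hist_t^+$ determines which elements have rung and when. For an element $e'$, let $u_{e'}$ be the time of its first ring, or $t$ if it has not rung.

Given $\Hist_t^+$ and the states, $\tilde\sigma$ is the sum of three vectors: the vector $(\Lambda_{e'}(u_{e'}))_{e'}$, independent exponentials on the elements that have not rung, and $\xi$. Changing $V(F)$ alters at most $2d$ coordinates of the first vector, each by at most $z_F(t)/d\le1/d$. The conditional density of $\tilde\sigma$ therefore changes by a factor of at most $\exp(4)$. By Bayes' rule, given $\Hist_t^+$, $\tilde\sigma$ and all states other than $V(F)$, the distribution of $V(F)$ is at most $\exp(4)\,p_F$. This conditioning determines $w_F$, and (\ref{eq:leak}) follows.

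\textit{Conclusion.} With probability at least $1-16\epsilon$, we have $\Pr[\text{some element is unsatisfied}\mid\Hist_t]\le1/4$ for all $t$. Fix such a history and an element $e\in\B_t$ with $Z=Z_t(e)\ge10d\lambda\ge40$. No item evaluated by the algorithm contains $e$. So $e$ has not rung, and
\[
d\sigma_e\ \ge\ d\Lambda_e(t)\ =\ R,\qquad\text{where }R=\sum_{F\in\A_t}z_F\one[e\in V(F)] .
\]
Given $\Hist_t$, the variable $R$ has mean $Z$ and variance at most $Z$, so $R<Z/2$ with probability at most $0.1$. Also $\xi_e<-1$ with probability at most $0.1$. Hence, with conditional probability at least $1/2$, we have $R\ge Z/2$ and $\xi_e\ge-1$, and $e$ is satisfied. In that case (\ref{eq:demand}) gives $N_e\ge Z/(4d\lambda)$. Either way of being satisfied then yields
\[
\sum_{F\in\A_t}w_F\one[e\in V(F)]\ \ge\ \min(N_e,R)\ \ge\ \frac{Z}{4d\lambda}.
\]
Take conditional expectations and apply (\ref{eq:leak}).
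\end{proof}

\begin{theorem}\label{thm:bounded}
On $d$-bounded instances, with perfect or imperfect coverage, \texttt{Doubling} has an approximation ratio of $O(d\log(d\log n)\log\log n)$.
\end{theorem}
\begin{proof}
Take $v$ from Claim \ref{claim:base} and $w$ from Claim \ref{claim:clocks}. The vector $(1+10d\lambda)v+8\exp(4)d\lambda\,w$ satisfies (\ref{eq:cert}) with probability at least $1-20\epsilon$. Its expected cost is $O(d\lambda T)$. It is therefore a certificate when $T=\beta/\kappa$, for a suitable $\kappa=O(d\lambda)$. Apply Claim \ref{claim:ratio}.
\end{proof}

For perfect coverage, choosing between \texttt{Doubling} and \texttt{Greedy} according to $d$ gives the ratio $O(\min\{d(\log\log n)^2,\log n\})$.

\section{Stochastic Set Cover with Independent Coverage}
\label{sec:indep}
Now let the instance have independent coverage with mean size $d$. Call a pair $(F,e)$ \textit{large} if $q_F(e)>1/\ell$, and \textit{small} otherwise. Each item is in at most $d\ell$ large pairs. Split $Z_t(e)=Z_t^{\rm large}(e)+Z_t^{\rm small}(e)$ accordingly, and put $\rho=2\ln(4000Kd\ell)$.

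\begin{claim}\label{claim:large}
There is a random vector $u\ge0$ with $\E[C\cdot u]\le\beta/1000$ such that $Q_t(u,e)\ge Z_t^{\rm large}(e)-\rho$ for all $t$ and all $e\in\B_t$.
\end{claim}
\begin{proof}
For an applied step $r$, let $E_{r,e}$ be the event that $e$ is uncovered after some applied step $r'\ge r$ with $\sum_{i=r}^{r'}Q_i(\Delta^i,e)\ge\rho$. By Fact \ref{fact:survive}(b), $\Pr[E_{r,e}\mid\Hist_r]\le\exp(-\rho/2)$. Define
\[
u_F=\sum_r\Delta^r_F\,\one\big[E_{r,e}\text{ holds for some $e$ with $(F,e)$ large}\big].
\]
Since $\Delta^r$ is determined by $\Hist_r$, we get $\E[C\cdot u]\le d\ell\exp(-\rho/2)\cdot4K\beta=\beta/1000$.

Let $e\in\B_t$. The steps $r<t$ with $\sum_{i=r}^{t-1}Q_i(\Delta^i,e)<\rho$ form a final segment, and together they contribute less than $\rho$ to $Z_t(e)$. For every earlier step $E_{r,e}$ holds, so the contribution of that step to $Z_t^{\rm large}(e)$ is counted in $Q_t(u,e)$.
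\end{proof}

\begin{claim}\label{claim:small}
There is a random vector $w\ge0$ with $\E[C\cdot w]\le4\rho T$ such that, with probability at least $1-4\epsilon$, we have $10\,Q_t(\bar w^t,e)\ge Z_t^{\rm small}(e)-4$ for all $t$ and all $e\in\B_t$.
\end{claim}
\begin{proof}
Let $a_F(e)=-\ln(1-q_F(e))\in[0,\infty]$, and draw independent $\mathrm{Exp}(1)$ thresholds $\tau_e$. We generate both the epoch and a run of $\pi$ from these thresholds. In each run, $e$ becomes covered when the sum of $a_F(e)$ over the items evaluated in that run first reaches $\tau_e$. Whether a state contains an already covered element is decided by a fresh coin. By independence and memorylessness, each run has the correct distribution.

Let $O$ be the set evaluated by $\pi$. If $\pi$ evaluates $F$ while $e$ is uncovered, let $r_F(e)$ be the part of $\tau_e$ that remains just before this evaluation. Given the past of $\pi$, it is an $\mathrm{Exp}(1)$ variable. In all other cases let $r_F(e)=0$. Put $b_F(e)=\min(a_F(e),r_F(e))$ and
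\[
w_F=2\cdot\one[F\in O]\Big(\rho+\sum_{e:\,q_F(e)>1/2}(r_F(e)-\rho)_+\Big).
\]
The sum has at most $2d$ terms, so $\E[C\cdot w]\le2(\rho+2d\exp(-\rho))T\le4\rho T$. Moreover $w_Fq_F(e)\ge b_F(e)$. For $q_F(e)\le1/2$ this follows from $a_F(e)\le2q_F(e)$, and otherwise from $w_Fq_F(e)\ge r_F(e)$.

Let $P_t=\A_1\setminus\A_t$ be the items evaluated by the epoch before step $t$. Suppose that $e\in\B_t$ and that $\pi$ covers $e$. Then $\sum_Fb_F(e)=\tau_e>\sum_{F\in P_t}a_F(e)$, and hence
\begin{equation}
Q_t(w,e)\ \ge\ \tau_e-\sum_{F\in P_t\cap O}a_F(e)\ \ge\ \sum_{F\in P_t\setminus O}q_F(e).\label{eq:excess}
\end{equation}

Now condition on the thresholds and on the run of $\pi$. This fixes $O$ and leaves the selection coins of the algorithm fresh. For each $e$, the process
\[
\exp\Big(\ell\sum_{F\notin O,\ (F,e)\text{ small}}\big(z_F/4-\one[F\in P_t]\big)\,q_F(e)\Big)
\]
is a supermartingale in $t$. This is because $(1-\exp(-\Delta_F))(1-\exp(-\ell q_F(e)))\ge\Delta_F\ell q_F(e)/4$ for small pairs. With probability at least $1-\epsilon$, none of these processes ever reaches $\exp(\ell)$. Let $\Omega$ be the event that this holds and that $\pi$ finishes. Then $\Pr[\Omega]\ge1-2\epsilon$.

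On $\Omega$, if $\pi$ covers $e\in\B_t$, then (\ref{eq:excess}) gives
\[
Z_t^{\rm small}(e)\ \le\sum_{F\in\A_t\cap O}q_F(e)+4\sum_{F\in P_t\setminus O}q_F(e)+4\ \le\ 5\,Q_t(w,e)+4 .
\]
If $\pi$ finishes without covering $e$, then $O$ contains every item with $q_F(e)>0$, and the same bound is immediate. With probability at least $1-4\epsilon$, we have $\Pr[\Omega\mid\Hist_t]\ge1/2$ for all $t$. Taking conditional expectations proves the claim.
\end{proof}

\begin{theorem}\label{thm:indep}
On instances that have independent coverage with mean size $d$, whether coverage is perfect or imperfect, \texttt{Doubling} has an approximation ratio of $O(\log(d\log n)\log\log n)$.
\end{theorem}
\begin{proof}
Take $v$, $u$ and $w$ from Claims \ref{claim:base}, \ref{claim:large} and \ref{claim:small}. The vector $(5+\rho)v+u+10w$ satisfies (\ref{eq:cert}) with probability at least $1-8\epsilon$. Its expected cost is at most $\beta/1000+O(\rho T)$. So Claim \ref{claim:ratio} applies with $\kappa=O(\rho)=O(\log(d\log n))$.
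\end{proof}

\section{Lower Bounds}
A \textit{sure item} for an element $e$ has state $\{e\}$ with probability $1$.

\begin{theorem}\label{thm:greedy}
On $1$-bounded instances with perfect coverage, the approximation ratio of \texttt{Greedy} is at least $(1-o(1))\ln n$.
\end{theorem}
\begin{proof}
Take $k$ groups of $r=\lceil\ln^3k\rceil$ elements, so $n=kr$. Each element of group $i$ has a sure item of cost $1/(i+1)$. A \textit{transversal} is a set with one element from each group. For every transversal there are $kr$ items of cost $1/k$, whose state is one uniformly random element of the transversal.

Let $i$ be the largest index of a group with an uncovered element. A transversal item covers at most $i/k$ new elements in expectation, so its unit price is at least $1/i$. Some sure item has unit price $1/(i+1)$. Hence \texttt{Greedy} uses only sure items, and it pays $r(H(k+1)-1)$.

Another policy evaluates $kr$ transversal items, at total cost $r$. Each time, it uses a transversal that contains an uncovered element of every unfinished group. The number of draws from a given group is binomial with mean $r$ and variance at most $r$. So at most $\sqrt r$ elements of the group remain in expectation. Finishing with sure items gives $\OPT\le r+\sqrt r\,H(k+1)=(1+o(1))r$. Finally, $\ln k=(1-o(1))\ln n$.
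\end{proof}

This instance has exponentially many items. With $r=1$ and $\lceil k\ln\ln k\rceil$ transversal items, each element survives those items with probability at most $1/\ln k$. The ratio is then still $\Omega(\log n/\log\log n)$, with only $O(n\log\log n)$ items. The number of covered elements is a submodular utility to which each item contributes at most $1$, so Theorem \ref{thm:greedy} also answers the question of \cite{hkp} negatively.

\begin{theorem}\label{thm:lower}
Let $k\ge4$ be an integer, $d=k^2$ and $n=d\,2^k$. Every randomized algorithm that is given only the costs and marginals has approximation ratio $\Omega(\sqrt d/\log d)=\Omega(\log n/\log\log n)$ on $d$-bounded instances with $n$ elements and perfect coverage, regardless of its running time.
\end{theorem}
\begin{proof}
Arrange the ground set in $b=2^k$ blocks of $d$ positions each, and let $t=\lceil\ln k\rceil$. There are three kinds of items.
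\begin{itemize}
\item Each element has a sure item of cost $k$.
\item For every set with one element from each block, there are $30kb$ \textit{transversal} items of cost $1/(kb)$. The state is one uniformly random element of the set.
\item There are $ktb^2$ \textit{dense} items of cost $1/b$. A uniformly random set of $tb$ of them are \textit{scattered}, and the rest are \textit{bunched}. The state of a bunched item is a uniformly random block. The state of a scattered item contains, independently for each position, the element in that position of a uniformly random block.
\end{itemize}
Every dense item has marginal $1/b$ on every element. So the input does not show which items are scattered.

\textit{A cheap policy.} Evaluate all scattered items, at cost $t$. The number of uncovered elements in a block is then binomial with mean at most $d\exp(-t)\le k$. By a Chernoff bound, it exceeds $6k$ with probability at most $2^{-6k}$. Next evaluate $30kb$ transversal items, at cost $30$, always including an uncovered element of every unfinished block. A given block is drawn fewer than $6k$ times with probability at most $2^{-6k}$. Finishing with sure items costs at most $2\cdot2^{-6k}\,bdk\le1$ in expectation. Thus $\OPT\le t+31$ for every choice of the scattered items.

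\textit{An arbitrary algorithm.} With a budget of $k/8$, an algorithm evaluates no sure item, at most $kb/8$ dense items, and at most $db/8$ transversal items. First suppose that all dense items are bunched. The blocks drawn by successive dense items and by successive transversal items form two independent sequences of independent uniform blocks, whichever items the algorithm chooses.

The number of blocks missed by the first $kb/8$ dense draws has mean at least $b\cdot4^{-k/8}\ge8$. Its variance is at most its mean, so some block is missed with probability at least $7/8$. The first missed block receives $d/8$ of the first $db/8$ transversal draws in expectation. It receives the $d$ draws needed to cover it with probability at most $1/8$. So the algorithm finishes within the budget with probability at most $1/4$.

The real run can be coupled with this run until a scattered item is chosen. Within the budget, that happens with probability at most $(kb/8)\cdot tb/(ktb^2)=1/8$. Hence the cost exceeds $k/8$ with probability at least $5/8$. For some choice of the scattered items the expected cost is therefore $\Omega(k)$, whereas $\OPT=O(\log k)$.
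\end{proof}

In these instances $\log\log n=\Theta(\log d)$. So no algorithm that uses only the marginals has ratio $d^{c}(\log\log n)^{O(1)}$ with $c<1/2$.

\section{Open Problems}
Theorems \ref{thm:bounded} and \ref{thm:lower} place the correct exponent of $d$ between $1/2$ and $1$, and we have not determined it. The lower bound relies on hidden correlations. If the distributions $p_F$ are given, is there a polynomial-time algorithm with ratio $(\log d+\log\log n)^{O(1)}$ on all $d$-bounded instances? Our results also leave open whether the doubly logarithmic factors are needed, and whether Theorem \ref{thm:bounded} extends to stochastic submodular cover, with $d$ replaced by the largest utility of a single item.

\end{document}
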